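# Masures of valued root data

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We study the existence of a masure (affine ordered hovel) for an abstract valued root datum of Kac-Moody type, a problem left open by Rousseau and by Charignon. The masure is unique when it exists. It need not exist: in every non-spherical type of rank two we construct a valued root datum whose parahoric subgroups all equal the whole group. It does exist if the type is 2-spherical and the rank two subgroups have an infinite field of scalars. In particular, every almost split Kac-Moody group of 2-spherical relative type over a complete valued field has a masure, with no hypothesis on ramification.*

**Résumé.** *Nous étudions l'existence d'une masure pour une donnée radicielle valuée abstraite de type Kac-Moody. Cette masure est unique quand elle existe. Elle peut ne pas exister, et ceci pour chaque type non sphérique de rang deux. Elle existe si le type est 2-sphérique et si les sous-groupes de rang deux admettent un corps infini de scalaires. Ceci s'applique aux groupes de Kac-Moody presque déployés de type relatif 2-sphérique sur un corps valué complet, sans hypothèse de ramification.*

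## Introduction

Affine masures are defined in [Rousseau-11]. The existence theorem of that paper [l.c.; 6.11] concerns the spaces of [Gaussent-Rousseau-08], attached to split symmetrizable Kac-Moody groups over discretely valued fields whose residue field contains $\mathbb C$. It was extended to all split groups and all real valuations in [Rousseau-16]. It was then extended in [Charignon-10] and [Rousseau-17] to almost split groups that become quasi-split over a tamely ramified Galois extension. The axioms were simplified in [Hébert-20], [Hébert-22], and a recent account of the split case is [Hébert-26]. These constructions rely on the completions of a split group and, for non-split forms, on Galois descent.

In finite type no algebraic group is needed, since every valued root datum has an affine building [Bruhat-Tits-72]. The lack of such a theorem for infinite root systems is what stops the classification programme of [Rousseau-11; 4.12]. Charignon asks the question in the following form [Charignon-10; 5.6]: does every valued root datum have a good family of parahoric subgroups? We show that the answer is no. We also give a positive answer in 2-spherical type, the setting of that programme, under a linearity hypothesis in rank two.

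In § 1 we fix the definitions. In § 2 we give a necessary and sufficient condition for a valued root datum to have a masure (Theorem 2.2). The masure is then unique and ordered, its point stabilizers are generated by root elements and elements of $N$, and two apartments meet in a finite intersection of half-apartments. For split groups the last two properties are in [Bardy-Panse-Hébert-Rousseau-25] and [Hébert-26]. The product decomposition 2.3 follows the method of [Bruhat-Tits-72] and [Gaussent-Rousseau-08]. The ideas of cutting an apartment into finitely many pieces and of comparing two opposite retractions are Hébert's.

In § 3 we verify the condition in 2-spherical type when the rank two subgroups have an infinite field of scalars (Theorem 3.2). The valuation may be discrete and the residue field is arbitrary. We use generation by the simple root groups, a familiar tool for 2-spherical twin buildings [Abramenko-Mühlherr-97]. At a general point of the apartment this generation fails. We restore it by an extension of scalars making the point special, as in [Rémy-Thuillier-Werner-10] for reductive groups. Since we have no group scheme, the extension is made inside an ultrapower.

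In § 4 we deduce that the tameness hypothesis is unnecessary for almost split groups of 2-spherical relative type over complete fields (Theorem 4.1).

In § 5 we construct the counterexamples (Theorem 5.1), by twisting with a sign the Moufang twin trees of [Tits-89]. They show that 2-sphericity cannot be dropped from Theorem 3.2. We have not been able to remove the hypothesis on scalars; see 5.4.

## § 1. Valued root data

**1.1. Roots.** Let $(V,W^v,(\alpha_i)_{i\in I},(\alpha_i^\vee)_{i\in I})$ be as in [Rousseau-11; 1.1], with $a_{ij}=\alpha_j(\alpha_i^\vee)$ a Kac-Moody matrix. The $\alpha_i$ are linearly independent, but the $\alpha_i^\vee$ need not be. The real root system $\Phi$ may be non-reduced; its non-divisible roots are the $w\alpha_i$. We write $C$ for the open fundamental chamber.

For $J\subset I$, let $\Phi_J$ be the set of roots in the span of the $\alpha_j$, $j\in J$. The set $J$ is *spherical* if $\Phi_J$ is finite. The type is *2-spherical* if every $J$ with $|J|\le2$ is spherical.

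**1.2. Root data.** Let $(G,(U_\alpha)_{\alpha\in\Phi},Z)$ be a root datum [Rousseau-17; 1.3]. Put $U_{2\alpha}=1$ if $2\alpha\notin\Phi$, and let $U^\pm$ be generated by the $U_\alpha$, $\alpha\in\Phi^\pm$. Recall the following axioms.

- For a prenilpotent pair, $[U_\alpha,U_\beta]$ lies in the group generated by the $U_{p\alpha+q\beta}$, with $p,q\ge1$ integers.
- Each $u\in U_\alpha\setminus\{1\}$ can be written $u=u'm(u)u''$, where $u',u''\in U_{-\alpha}$ and $m(u)$ conjugates each $U_\beta$ to $U_{r_\alpha\beta}$.
- $ZU^+\cap U^-=1$.

We assume that $G$ is generated by the $U_\alpha$, and that $N=\langle Z,m(u)\rangle$ is generated by the $m(u)$; see 2.10 for a larger $Z$. We use the following facts [Rémy-02; chapters 1 and 6].

a) $N/Z=W^v$, and $G$ is the disjoint union of the sets $U^+nU^-$, $n\in N$.

b) For $J$ spherical, let $L_J$ be generated by $Z$ and the $U_\alpha$, $\alpha\in\Phi_J$. Put $N_J=N\cap L_J$ and $U_J^\pm=U^\pm\cap L_J$. Then $U^\pm=U_J^\pm\ltimes R_J^\pm$, where $R_J^\pm$ is the normal closure in $U^\pm$ of the $U_\alpha$, $\alpha\in\Phi^\pm\setminus\Phi_J$. The group $L_J$ normalizes $R_J^\pm$.

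c) $U_J^+$ is the product, with unique factorization and in any order, of the $U_\alpha$ for $\alpha\in\Phi_J^+$ non-divisible.

We write $N_i$ and $R_i^\pm$ when $J=\{i\}$.

**1.3. Valuations.** Let $\mathbb A$ be $V$ viewed as an affine space. A *valuation* consists of an affine action $\nu$ of $N$ on $\mathbb A$ with linear part $N\to W^v$, and of functions $\varphi_\alpha:U_\alpha\setminus\{1\}\to\mathbb R$, with $\varphi_\alpha(1)=\infty$. We require:

(V1) $\varphi_\alpha$ takes at least two finite values, the sets $\{\varphi_\alpha\ge\lambda\}$ are subgroups, and $\varphi_{2\alpha}=2\varphi_\alpha$ on $U_{2\alpha}$.

(V2) For $u\neq1$, $\nu(m(u))$ is the reflection in the wall bounding $D(u)=\{x\in\mathbb A\mid\alpha(x)+\varphi_\alpha(u)\ge0\}$.

(V3) Let $J$ be spherical with $|J|\le2$, and let $\alpha,\beta\in\Phi_J$ with $\beta\notin-\mathbb R_+\alpha$. For $u\in U_\alpha$ and $v\in U_\beta$, the commutator $[u,v]$ is a product of elements $w\in U_{p\alpha+q\beta}$ ($p,q\ge1$) with $\varphi_{p\alpha+q\beta}(w)\ge p\varphi_\alpha(u)+q\varphi_\beta(v)$.

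The usual definition [Charignon-10], [Rousseau-17; § 3] asks for (V3) for all prenilpotent pairs. Our positive results need only the weak form, and our counterexamples satisfy the strong one.

By (V2), $D(nun^{-1})=nD(u)$, and $D(u')=D(u'')$ is the half-apartment opposite to $D(u)$. Two roots of a finite root system lie in a conjugate of a standard subsystem of rank at most two. Hence, for $J$ spherical, $L_J$ has a valued root datum in the sense of [Bruhat-Tits-72].

The walls of the $D(u)$ make $\mathbb A$ an apartment in the sense of [Rousseau-11; 1.4], with Weyl group $W=\nu(N)$. We take no imaginary roots, which is the most demanding choice for the axioms of masures.

For $\emptyset\ne\Omega\subset\mathbb A$, let $U_{\alpha,\Omega}=\{u\in U_\alpha\mid\Omega\subset D(u)\}$, and let $N_\Omega$ be the pointwise fixer of $\Omega$ in $N$. Let $P_\Omega$ be the group generated by $N_\Omega$ and all the $U_{\alpha,\Omega}$. If $\Omega$ has non-empty interior, then $N_\Omega=Z_0:=\ker\nu$.

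**Definition 1.4.** A *masure of the valued root datum* is an affine masure of type $\mathbb A$ [Rousseau-11; 2.1], having $\mathbb A$ as an apartment, with an action of $G$ by automorphisms that is transitive on apartments. We require that $N$ act on $\mathbb A$ through $\nu$, and that each root element $u$ fix $D(u)$ pointwise.

The *cells* of a finite set of walls are the closures of the components of its complement.

**Lemma 1.5.** *Let $g\in G$ and let $\epsilon$ be a sign. There is a finite set of walls such that $g\in U^\epsilon NP_E$ for each of its cells $E$. The same holds inside each $L_J$.*

**Proof.** Take $\epsilon=+$. The set of such $g$ contains $1$ and is stable under left multiplication by $U^+$ and $Z$. It suffices to show that it is stable under left multiplication by $m_i\in N_i\setminus Z$.

For a cell $E$, write $g=runp$ with $r\in R_i^+$, $u\in U_{\alpha_i}$, $n\in N$ and $p\in P_E$. If $u\ne1$, add the wall of $n^{-1}D(u)$, and let $E'\subset E$ be a new cell. If $nE'\subset D(u)$, then $m_ig\in R_i^+m_inP_{E'}$. Otherwise $nE'\subset D(u'')$, and $m_ig\in R_i^+(m_iu'm_i^{-1})\,m_im(u)n\,P_{E'}$. ∎

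## § 2. A criterion for existence, and uniqueness

**Definition 2.1.** An *admissible family of sign $\epsilon$* is a family $(U_x^\epsilon)_{x\in\mathbb A}$ of subgroups of $U^\epsilon$ such that, for all $i$ and with $R^\epsilon_{i,x}=U_x^\epsilon\cap R_i^\epsilon$:

(P1) $U_x^\epsilon=U_{\epsilon\alpha_i,x}\ltimes R_{i,x}^\epsilon$.

(P2) $U_{-\epsilon\alpha_i,x}$ normalizes $R_{i,x}^\epsilon$, and $nR^\epsilon_{i,x}n^{-1}=R^\epsilon_{i,nx}$ for $n\in N_i$.

(P3) $U_x^\epsilon\subset U_y^\epsilon$ if $y-x\in\epsilon\overline C$.

The groups $U_\Omega^\epsilon=\bigcap_{x\in\Omega}U_x^\epsilon$ then satisfy (P1) and (P2) with $\Omega$ in place of $x$.

**Theorem 2.2.** *A valued root datum has a masure if and only if it has admissible families of both signs. In that case:*

*1) The masure is unique up to a unique equivariant isomorphism fixing $\mathbb A$. The stabilizer of $x\in\mathbb A$ is $P_x$.*

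*2) Two apartments meet in a finite intersection of half-apartments, and some element of $G$ maps one onto the other while fixing this intersection.*

*3) The masure is thick and ordered, and its twin building at infinity is that of $G$.*

The proof ends in 2.9.

**Lemma 2.3.** *Let $(U_\Omega^+)$ and $(U_\Omega^-)$ be families indexed by the non-empty subsets of $\mathbb A$ and satisfying (P1) and (P2). Put $Q_\Omega=U_\Omega^+U_\Omega^-N_\Omega$. Then $P_\Omega Q_\Omega=Q_\Omega$. If $\Omega$ has non-empty interior, then also $Q_\Omega P_\Omega=Q_\Omega$. The same holds with the signs exchanged.*

**Proof.** In rank one, $K_{i,\Omega}=U_{\alpha_i,\Omega}U_{-\alpha_i,\Omega}(N_i\cap N_\Omega)$ is a group [Bruhat-Tits-72; 6.4.9, 7.1.8]. It normalizes $R^\pm_{i,\Omega}$, so
$$Q_\Omega=R^+_{i,\Omega}\,K_{i,\Omega}\,R^-_{i,\Omega}\,N_\Omega .$$
Thus $U_{\alpha_i,\Omega}Q_\Omega=Q_\Omega$. Also $nQ_\Omega n^{-1}=Q_{n\Omega}$ for $n\in N_i$, hence for all $n\in N$. By conjugation, $Q_\Omega$ is stable on the left under $N_\Omega$ and under every $U_{\alpha,\Omega}$.

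If $N_\Omega=Z_0$, then $Q_\Omega$ is stable on the right under the $U_{-\alpha_i,\Omega}$, and conjugation again gives all roots. ∎

From here to 2.7 we fix admissible families of both signs. If $un\in P_\Omega$ with $u\in U^+$ and $n\in N$, then $un=u^+u^-n'$ by 2.3. By 1.2.a, $n=n'$ and $u=u^+$. Therefore, for both signs,
$$u\in U^\pm,\ n\in N,\ un\in P_\Omega\quad\Longrightarrow\quad n\in N_\Omega,\ \ u\in U_\Omega^\pm.\tag{1}$$
It follows that the families $(P_\Omega\cap U^\pm)$ also satisfy (P1) and (P2), so that 2.3 applies to them.

**Lemma 2.4.** *Let $\Omega$ have non-empty interior. Suppose that $u\in U^+$ is written $u=vnp$ with $v\in U^-$, $n\in N$ and $p\in P_\Omega$. If $n\in Z_0$, or if $u\in U_\Omega^+$, then $u\in P_\Omega$.*

*Consequently $U_x^\pm=P_x\cap U^\pm$ for all $x$.*

**Proof.** Suppose $n\in Z_0$. By 2.3, $np=v_1u_1z$ with $v_1\in P_\Omega\cap U^-$, $u_1\in P_\Omega\cap U^+$ and $z\in Z_0$. Then $u=vv_1u_1z$, and 1.2.a forces $u=u_1$.

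Suppose $u\in U_\Omega^+$. By the right stability in 2.3, $vn=up^{-1}$ lies in $U_\Omega^-U_\Omega^+Z_0$. Hence $n\in Z_0$, and we are in the first case.

Finally let $u\in U_x^+$, and apply 1.5 to $u$ with the sign $-$. Some cell $E$ contains $x$ and has interior meeting $x+C$. For $\Omega=E\cap(x+\overline C)$, (P3) gives $u\in U_\Omega^+$. Hence $u\in P_\Omega\subset P_x$. The other inclusion is (1), and the other sign is symmetric. ∎

**2.5. The space $\mathcal I$.** Let $\mathcal I$ be the quotient of $G\times\mathbb A$ by the relation $(g,x)\sim(gpn^{-1},nx)$, for $p\in P_x$ and $n\in N$. The group $G$ acts on the left.

By (1), $\mathbb A$ embeds in $\mathcal I$ and the stabilizer of $x\in\mathbb A$ is $P_x$. By 1.5 and (1), the formulas $\rho_\pm(ux)=x$, for $u\in U^\pm$ and $x\in\mathbb A$, define retractions $\rho_\pm:\mathcal I\to\mathbb A$.

For $u\in U^\pm$, let $\operatorname{Fix}(u)$ be the set of points of $\mathbb A$ fixed by $u$. It is non-empty. By 2.4 and (P3), it is stable under translation by $\pm\overline C$.

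**2.6. A convex function.** For $w\in W^v$, let $\sigma(w)\in V^*$ be the sum of the non-divisible positive roots that $w$ makes negative. Then
$$\sigma(w'w)=\sigma(w)+\sigma(w')\circ w,\qquad \sigma(r_\beta)=c_\beta\,\beta\ \text{ with }c_\beta>0\quad(\beta\in\Phi^+).\tag{2}$$
These are identities in the root lattice, so they may be checked in a realization with independent coroots. There $\sigma(w)=\varrho-\varrho\circ w$, where $\varrho(\alpha_i^\vee)=1$ for all $i$, and both are clear.

Let $g\in G$, and let $f_g^\pm:\mathbb A\to\mathbb A$ be the map $x\mapsto\rho_\pm(gx)$. On a cell $E$ of 1.5, write $g=unp$ with $u\in U^+$. Then $f_g^+=\nu(n)$ on $E$.

Let $E'$ be a cell adjacent to $E$ along a wall $H$, with $g=u_1n_1p_1$. The maps $\nu(n)$ and $\nu(n_1)$ agree on $H$. So either they are equal, or they differ by the reflection in the wall $nH$. In the second case we say that $f_g^+$ *folds* along $H$. Let $\beta>0$ be a root giving the direction of $nH$.

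At a fold, $nE$ and $n_1E'$ both lie on the side of $nH$ towards which $\beta$ decreases. Indeed, suppose they lie on the other side, and take $x$ in the relative interior of $E\cap E'$. For small $\xi\in C$, the point $y=nx+\xi$ lies in both $nE$ and $n_1E'$. The element $u^{-1}u_1$ fixes $nx$, hence $y$. So $g(n^{-1}y)=uy=u_1y=g(n_1^{-1}y)$. This is absurd, because $n^{-1}y$ and $n_1^{-1}y$ lie on opposite sides of $H$.

Let $w_E$ be the linear part of $\nu(n)$. At a fold, (2) gives
$$\sigma(w_{E'})-\sigma(w_E)=c_\beta\,\beta\circ w_E .$$
This linear form vanishes on the direction of $H$, and it is positive on vectors pointing from $E$ to $E'$. Hence there is a continuous function $F_g^+$ on $\mathbb A$, unique up to a constant, whose differential on each cell $E$ is $\sigma(w_E)$. It is convex, and its differential jumps exactly at the folds.

In the same way $f_g^-$ defines a concave function $F_g^-$. Put $F_g=F_g^+-F_g^-$. This is a convex function.

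**Proposition 2.7.** *For $g\in G$, the set $X=\{x\in\mathbb A\mid gx\in\mathbb A\}$ is a finite intersection of half-apartments. There is $n\in N$ such that $gx=nx$ for all $x\in X$.*

**Proof.** a) First take $g=u\in U^+$, so that $X=\operatorname{Fix}(u)$ and $F_u^+$ is constant. We claim that $\operatorname{Fix}(u)$ is the set $S$ of minima of $F_u$.

If $x\in\operatorname{Fix}(u)$, then $f_u^-$ is the identity on $x+C$. So $F_u$ is constant on this open set, and $x\in S$ by convexity and continuity.

Conversely, $S$ is convex with non-empty interior, and $f_u^-$ has no fold inside it. So $f_u^-$ is the identity on every cell meeting the interior of $S$. These cells cover $S$, and $u$ fixes them by 2.4. This proves the claim. It also shows that $\operatorname{Fix}(u)$ is a convex union of cells.

b) For general $g$, choose a set of walls adapted to both signs. On a cell $E$, write $g=unp$ with $u\in U^+$. Then
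$$X\cap E=E\cap n^{-1}\operatorname{Fix}(u).$$
On $E$ we have $f_g^-=f_u^-\circ\nu(n)$. By (2), $F_g-F_u\circ\nu(n)$ is therefore constant on $E$. So if $X\cap E$ is non-empty, it is the set of minima of $F_g$ on $E$.

Assume $X\ne\emptyset$. Each point of $X$ is a local minimum of $F_g$, hence a global one. Moreover $X$ is open and closed in the set of minima of $F_g$. That set is convex, so it equals $X$.

Thus $X$ is a convex union of closed faces of a finite arrangement of walls. Such a set is a finite intersection of half-apartments.

c) On $X$, the convex function $F_g^+$ differs by a constant from the concave function $F_g^-$. So $F_g^+$ is affine on $X$.

Let $\lambda\in V^*$. At each of the finitely many folds, the jump of the differential of $\lambda\circ f_g^+$ is proportional to that of $F_g^+$. Hence the two functions $F_g^+\pm\varepsilon\,\lambda\circ f_g^+$ are convex for small $\varepsilon>0$. Their sum is affine on $X$, so each of them is.

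It follows that $g=f_g^+$ is affine on $X$. It therefore agrees on $X$ with the element $n$ attached to any cell $E$ such that $\dim(E\cap X)=\dim X$. ∎

We now treat chimneys. Let $\mathfrak f=(x,\xi,\eta)$, where $x\in\mathbb A$, $\xi\in V$, and $\eta$ lies in a vectorial chamber. Let $P_{\mathfrak f}$ be generated by the root elements $u$ such that $x+t\xi+\eta/t\in D(u)$ for all large $t$. It contains $U_\alpha$ whenever $\alpha(\xi)>0$.

This curve eventually stays in one cell of any given finite set of walls. So 1.5 gives $G=U^\pm NP_{\mathfrak f}$, and likewise in each $L_J$, for any positive system of $\Phi_J$.

**Proposition 2.8.** *Let $\mathfrak f_1$ and $\mathfrak f_2$ be such triples. If $\xi_1$ lies in a spherical vectorial face, then $G=P_{\mathfrak f_1}NP_{\mathfrak f_2}$.*

**Proof.** We may assume that $\xi_1\in\overline C$, and that $\Phi_J$, with $J$ spherical, is the set of roots vanishing on $\xi_1$. We have $G=R_J^+U_J^+NP_{\mathfrak f_2}$. It therefore suffices to prove that $R_J^+\subset P_{\mathfrak f_1}$, and that $L_J\subset P_{\mathfrak f_1}NP_{\mathfrak f_2}$ for every $\mathfrak f_2$.

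The group $R_J^+$ is generated by the elements $vuv^{-1}$, with $v\in U_J^+$, $u\in U_\beta$ and $\beta\in\Phi^+\setminus\Phi_J$. Choose a positive chamber $d$ on which $\beta$ is negative. Let $\Psi$ be the positive system of $\Phi_J$ consisting of the roots negative on $d$. Let $c$ be the chamber containing $\xi_1$ in its closure on which $\Psi$ is positive.

The roots positive on $c$ and negative on $d$ form a closed prenilpotent set containing $\Psi$ and $\beta$. Those outside $\Psi$ are positive on $\xi_1$. Write $v=pnv_1$, with $p\in P_{\mathfrak f_1}$, $n\in N_J$, and $v_1$ in the group generated by the $U_\alpha$, $\alpha\in\Psi$. Then $v_1uv_1^{-1}$ is a product of elements of groups $U_\gamma$ with $\gamma(\xi_1)>0$. The same is true of its conjugate by $n$. Hence $vuv^{-1}\in P_{\mathfrak f_1}$.

For the second inclusion, choose a positive system of $\Phi_J$ containing its roots that are positive on $\xi_2$. Let $L'\subset L_J$ be the Levi subgroup of the roots vanishing on $\xi_2$. By 1.5,
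$$L_J\subset P_{\mathfrak f_1}N_JL'P_{\mathfrak f_2}.$$
The roots of $L'$ vanish on both $\xi_1$ and $\xi_2$. So for $n\in N_J$, the Bruhat decomposition of $L'$ relative to two local chambers [Bruhat-Tits-72; 7.3.4] gives $L'\subset P_{n^{-1}\mathfrak f_1}NP_{\mathfrak f_2}$. ∎

**2.9. End of the proof of 2.2.** *Existence.* Suppose that admissible families exist, and take the sets $g\mathbb A$ as apartments of $\mathcal I$.

By 2.7, an element stabilizing $\mathbb A$ acts on it through $W$, which gives (MA1). Assertion 2) also follows from 2.7. It implies (MA2), (MA4) and (MAO), because a finite intersection of half-apartments is convex and contains the enclosure of every filter that it contains.

Consider a chimney with base $F(x,F_0^v)$ and direction $F^v$. Choose $\xi\in F^v$, and $\eta$ in a chamber whose closure contains $F_0^v$. For each generator $u$ of $P_{\mathfrak f}$, the set $D(u)$ contains a shortening of the chimney. So $P_{\mathfrak f}$ fixes the germ of the chimney. With $\xi=0$, it fixes the face $F(x,F^v_0)$.

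Now let $\mathfrak R\subset\mathbb A$ be the germ of a splayed chimney, and let $F\subset\mathbb A$ be a face or a chimney germ. Write $g=p_1np_2$ as in 2.8. The apartment $p_1\mathbb A$ contains $\mathfrak R$ and $gF$. This is (MA3).

By (P1) and conjugation, $\mathbb A\cap u\mathbb A=D(u)$ for every root element $u\ne1$. So $\mathcal I$ is thick. By the Bruhat decomposition of $G$, the two fundamental sector germs have stabilizers $ZU^\pm$. Distances and codistances are read in $\mathbb A$, so the twin building at infinity is that of $G$.

*Necessity.* Let $\mathcal I'$ be any masure of the valued root datum, and let $U_x^\pm$ be the fixer of $x$ in $U^\pm$. The group $U^\pm$ fixes a sector germ. The retraction centred at that germ [Rousseau-11; 2.6] shows that
$$ux=y\ \text{ with }x,y\in\mathbb A,\ u\in U^\pm\quad\Longrightarrow\quad x=y.\tag{3}$$
Then (P3) follows from (MA4), applied to a point and this sector germ. Property (P2) follows from 1.2.b.

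For (P1), suppose that $ur$ fixes $x$, with $u\in U_{\alpha_i}$, $r\in R_i^+$ and $x\notin D(u)$. Then $ur=u'r_1m(u)u''$ for some $r_1\in R_i^+$, and $u'$, $u''$ fix $x$. So $r_1m(u)$ fixes $x$. By (3), $m(u)$ fixes $x$, which is false. The other sign is symmetric, so the two families are admissible.

*Uniqueness.* There is a natural equivariant surjection $\mathcal I\to\mathcal I'$. Suppose that $gx=y$ in $\mathcal I'$, and write $g=unp$ with $u\in U^+$ and $p\in P_x$. By (3), $nx=y$ and $u\in U_y^+$. By 2.4, $u\in P_y$. Hence $gx=y$ in $\mathcal I$, and the map is bijective. ∎

**Remark 2.10.** Suppose that $G$ is enlarged by a group $Z'\supset Z$ normalizing each $U_\alpha$, and that $\nu$ extends to $Z'N$ with $Z'$ acting by translations. Then $Z'G$ acts on $\mathcal I$ by $z(gx)=zgz^{-1}(\nu(z)x)$.

## § 3. Existence in 2-spherical type

In this section the type is 2-spherical, and $J$ denotes a subset of $I$ with $|J|\le2$.

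**Definition 3.1.** Let $k$ be an infinite field with a real valuation $\omega$, possibly trivial. A *$k$-structure* is an action $(t,u)\mapsto t\cdot_\alpha u$ of $k^*$ by automorphisms on each $U_\alpha$ with $\alpha\in\bigcup_J\Phi_J$. We put $0\cdot u=1$. For each $J$ and all $\alpha,\beta\in\Phi_J$ we require:

(L1) $\varphi_\alpha(t\cdot u)=\varphi_\alpha(u)+\omega(t)$, and conjugation by $N_J$ commutes with the actions.

(L2) $t\cdot_\alpha c=t^2\cdot_{2\alpha}c$ for $c\in U_{2\alpha}$. For each $u\in U_\alpha$ there is $c(u)\in U_{2\alpha}$ such that, for all $s,t\in k$,
$$(s+t)\cdot u=(s\cdot u)(t\cdot u)(st\cdot_{2\alpha}c(u)).$$

(L3) If $\beta\notin-\mathbb R_+\alpha$, $u\in U_\alpha$ and $v\in U_\beta$, there are $w_{pq}\in U_{p\alpha+q\beta}$ ($p,q\ge1$) satisfying the inequalities of (V3) and such that, for all $s,t\in k$,
$$[s\cdot u,\,t\cdot v]=\prod_{p,q}(s^pt^q)\cdot w_{pq}.$$

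Thus $U_{2\alpha}$ is central in $U_\alpha$, and both $U_{2\alpha}$ and $U_\alpha/U_{2\alpha}$ are $k$-vector spaces. We write $U_{2\alpha}$ additively when convenient. Taking $s=1$ and $t=-1$ in (L2) gives $\varphi_{2\alpha}(c(u))\ge2\varphi_\alpha(u)$.

**Theorem 3.2.** *A valued root datum of 2-spherical type with a $k$-structure has a masure.*

**3.3. Extension of scalars.** A star denotes an ultrapower, taken with respect to one fixed ultrafilter. Since $k$ is infinite, we may choose it so that ${}^*k$ contains elements $X_r$ ($r\in\mathbb R$) that are algebraically independent over $k$.

Give $k'=k(X_r\mid r\in\mathbb R)$ the Gauss valuation with $\omega(X_r)=r$. On Laurent polynomials it is $\omega(\sum p_\mu\mu)=\min(\omega(p_\mu)+\omega(\mu))$. This valuation is not the ultrapower of $\omega$.

The decompositions 1.2.b and 1.2.c, and the algebraic identities of 3.1, hold in ${}^*G$ with scalars in ${}^*k$. For a $k$-vector space $M$, the map $k'\otimes_kM\to{}^*M$ is injective.

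For $\alpha\in\Phi_J$ and $x\in\mathbb A$, let $\widetilde U_{\alpha,x}\subset{}^*U_\alpha$ be generated by the elements $t\cdot_\beta u$ with
$$\beta\in\{\alpha,2\alpha\}\cap\Phi,\quad u\in U_\beta,\quad t\in k'^*,\quad\omega(t)+\varphi_\beta(u)+\beta(x)\ge0 .$$
By (L1), an element $n\in N_J$ with image $w\in W^v$ conjugates $\widetilde U_{\alpha,x}$ to $\widetilde U_{w\alpha,nx}$. By (L3), the commutator of a generator of $\widetilde U_{\alpha,x}$ with a generator of $\widetilde U_{\beta,x}$ lies in the group generated by the $\widetilde U_{p\alpha+q\beta,x}$, for $\beta\notin-\mathbb R_+\alpha$.

Let $\Lambda_J$ be the lattice spanned by $\Phi_J$. By 1.2.c, $U_J^+$ is presented by its root groups and their commutator relations. So by (L3), each $\tau\in\operatorname{Hom}(\Lambda_J,k'^*)$ defines an automorphism of ${}^*U_J^+$ acting on ${}^*U_\alpha$ as $\tau(\alpha)$. If $\omega(\tau(\alpha))=\alpha(x-y)$ for all $\alpha\in\Phi_J$, it maps $\widetilde U_{\alpha,x}$ onto $\widetilde U_{\alpha,y}$. Let $T_0$ be the group of those $\tau$ with $\omega\circ\tau=0$.

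**Lemma 3.4.** $U_\alpha\cap\widetilde U_{\alpha,x}=U_{\alpha,x}$.

**Proof.** We may assume $\alpha(x)=0$. The letter $\mu$ denotes a Laurent monomial in the $X_r$.

Let $Y_2$ be the group of sums $\sum\mu c_\mu$ with $c_\mu\in U_{2\alpha}$ and $\omega(\mu)+\varphi_{2\alpha}(c_\mu)\ge0$. Let $Y$ be generated by $Y_2$ and the elements $\mu\cdot v$ with $v\in U_\alpha$ and $\omega(\mu)+\varphi_\alpha(v)\ge0$. By (L3) these generators commute modulo $Y_2$. So every element of $Y$ has the form
$$\Big(\prod_\mu\mu\cdot v_\mu\Big)c,\qquad\omega(\mu)+\varphi_\alpha(v_\mu)\ge0,\quad c\in Y_2,\tag{4}$$
where the $\mu$ are distinct. By (L2), $P\cdot v\in Y$ for every Laurent polynomial $P$ with $\omega(P)+\varphi_\alpha(v)\ge0$.

Let $u\in U_\alpha\cap\widetilde U_{\alpha,x}$. Clearing denominators, we find a Laurent polynomial $D=\sum d_\mu\mu$ with $\omega(D)=0$ such that $D\cdot u$ has the form (4). Comparing coefficients modulo ${}^*U_{2\alpha}$ gives $d_\mu\cdot u\in v_\mu U_{2\alpha}$ for each $\mu$. Choosing $\mu$ with $\omega(d_\mu\mu)=0$, we get $u\in U_{\alpha,x}U_{2\alpha}$.

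We may therefore assume $u\in U_{2\alpha}$. The same comparison now shows that all the $v_\mu$ lie in $U_{2\alpha}$, so $D^2u\in Y_2$. Since $\omega(D^2)=0$, comparing coefficients gives $\varphi_{2\alpha}(u)\ge0$. The reverse inclusion is clear. ∎

Let $J=\{i,j\}$. Let $\beta_1=\alpha_i,\beta_2,\dots,\beta_n=\alpha_j$ be the non-divisible roots of $\Phi_J^+$ in angular order. Put $B_l={}^*U_{\beta_l}\cdots{}^*U_{\beta_n}$. Then $B_{l+1}$ is normal in $B_l$.

**Lemma 3.5.** *Let $H\subset{}^*U_J^+$ be a subgroup stable under $T_0$. If $g_1\cdots g_n\in H$ with $g_l\in{}^*U_{\beta_l}$, then every $g_l$ lies in $H$.*

**Proof.** Put $s=X_0$. For $e\ge1$, the element $s^e-1$ is a unit, that is, it has valuation $0$.

We first show that, for $\beta=\beta_l$ and $e\ge1$,
$$g\in{}^*U_\beta,\quad h:=g^{-1}(s^e\cdot g)\in H\quad\Longrightarrow\quad g\in H.\tag{5}$$
The root $\beta$ is primitive in $\Lambda_J$, so $H\cap{}^*U_\beta$ is stable under all units. We have $g=((s^e-1)^{-1}\cdot h)\,c$ with $c\in{}^*U_{2\beta}$. Then $c$ satisfies the hypothesis of (5), which says that $\theta c\in H$ for $\theta=s^{2e}-1$. The group $H\cap{}^*U_{2\beta}$ is stable under multiplication by squares of units, hence by $\theta$ and by $\theta^{-2}$. So $c\in H$, which proves (5).

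We now prove the lemma for elements of $H\cap B_l$, by descending induction on $l$. Choose $\lambda:\Lambda_J\to\mathbb Z$ vanishing on $\beta_l$ and positive on $\beta_m$ for $m>l$. Put $\tau=s^\lambda\in T_0$.

Let $g=g_lg'\in H$ with $g'\in B_{l+1}$. Then $g'^{-1}\tau(g')=g^{-1}\tau(g)\in H$. Suppose that $g'\in B_m$ with $m>l$, and write $g'=g''b$ with $g''\in B_{m+1}$ and $b\in{}^*U_{\beta_m}$. The first component of $g'^{-1}\tau(g')$ is $b^{-1}\tau(b)$, and it lies in $H$ by induction. By (5), $b\in H$. It follows that $g''^{-1}\tau(g'')\in H$.

Repeating this argument gives $g'\in H$, and hence $g_l\in H$. ∎

**Lemma 3.6.** *The group $H$ generated by $\widetilde U_{\alpha_i,x}$ and $\widetilde U_{\alpha_j,x}$ contains $\widetilde U_{\beta,x}$ for all $\beta\in\Phi_J^+$.*

**Proof.** The valuation of $k'$ takes all real values. After applying a suitable $\tau$, we may assume that $x$ lies on the walls of elements $a\in U_{\alpha_i}\setminus\{1\}$ and $b\in U_{\alpha_j}\setminus\{1\}$. The group $H$ is stable under $T_0$.

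Suppose that $H$ contains $\widetilde U_{\beta_m,x}$ for $m\le l$ and for $m\ge n+1-l$, where $1\le l<n$. Write $m(a)=a_1aa_2$ with $a_1,a_2\in U_{-\alpha_i,x}$.

Let $v\in\widetilde U_{\beta_{n+1-l},x}$ and $w=m(a)vm(a)^{-1}$. Since $r_i\beta_{n+1-l}=\beta_{l+1}$, the element $w$ runs through $\widetilde U_{\beta_{l+1},x}$.

By 3.3, $a_2va_2^{-1}$ lies in the group generated by the $\widetilde U_{\beta_m,x}$ with $m\ge n+1-l$. So it lies in $H$, and hence so does
$$a_1^{-1}wa_1=a(a_2va_2^{-1})a^{-1}.$$
The left side belongs to $wB_{l+2}$. By 3.5, $w\in H$.

The same argument with $b$ treats $\beta_{n-l}$, and we conclude by induction on $l$. ∎

**3.7. Proof of 3.2.** Let $H_x\subset{}^*U^+$ be generated by the $\widetilde U_{\alpha_i,x}$, $i\in I$. Let $\widetilde R_{i,x}\subset{}^*R_i^+$ be generated by the $\widetilde U_{\beta,x}$, where $j\ne i$ and $\beta\in\Phi^+_{\{i,j\}}$ is not proportional to $\alpha_i$.

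By 3.3, $\widetilde R_{i,x}$ is normalized by $\widetilde U_{\alpha_i,x}$ and by $U_{-\alpha_i,x}$. Moreover $n\widetilde R_{i,x}n^{-1}=\widetilde R_{i,nx}$ for $n\in N_i$. By 3.6, $\widetilde R_{i,x}\subset H_x$. Therefore, for every $i$,
$$H_x=\widetilde U_{\alpha_i,x}\ltimes\widetilde R_{i,x}.$$

Put $U_x^+=U^+\cap H_x$. Lemma 3.4 gives (P1), with $R^+_{i,x}=U^+\cap\widetilde R_{i,x}$, and (P2) follows. Property (P3) holds because $\widetilde U_{\alpha_i,x}$ increases with $\alpha_i(x)$. The negative family is constructed in the same way, and 2.2 applies. ∎

**3.8. Complements.** 1) The scalars may be twisted along the cycles of the diagram. Suppose that $\omega$ is non-trivial and that each $J$ has its own $k$-structure. Suppose that the structures induced on $U_{\alpha_i}$ and $U_{2\alpha_i}$ by any two sets $J\ni i$ differ by an automorphism of $(k,\omega)$. Then 3.2 still holds.

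Indeed, let $\Sigma$ be the group generated by these automorphisms. As they preserve $\omega$, no two distinct ones differ by a power of Frobenius. By Artin's theorem on additive characters [Lang-02; VI 12.1] and the linear independence of field embeddings, they are algebraically independent as functions on $k$.

In a sufficiently saturated ultrapower we can therefore choose the $X_r$ so that all the $\sigma X_r$, $\sigma\in\Sigma$, are algebraically independent. Let $k'$ be the field they generate, with $\omega(\sigma X_r)=r$. Then $\widetilde U_{\alpha_i,x}$ does not depend on $J$, and the proof is unchanged.

2) Suppose that the diagram is connected and simply laced, of rank at least two, and that the root groups are torsion-free. Then a $\mathbb Q$-structure always exists. The root groups are additive groups of alternative division rings [Tits-Weiss-02; 17.2], hence $\mathbb Q$-vector spaces. In each subsystem of type $A_2$, the commutator is biadditive and satisfies $\varphi([u,v])=\varphi(u)+\varphi(v)$. So $\varphi(tu)-\varphi(u)$ depends only on $t\in\mathbb Q^*$, and this defines $\omega$.

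## § 4. Almost split Kac-Moody groups

**Theorem 4.1.** *Let $K$ be complete for a non-trivial real valuation $\omega$. Let $\mathfrak G$ be an almost split Kac-Moody group over $K$ whose relative Weyl group is 2-spherical. Then the relative root datum has a valuation compatible with $\omega$, and it has a masure on which $\mathfrak G(K)$ acts. This masure has all the properties listed in 2.2.*

**Proof.** We use two known results.

First, $\mathfrak G(K)$ has a root datum $(U_\alpha,Z)$ whose type is as in 1.1. For $J$ spherical, $L_J$ is the group of $K$-points of a connected reductive group. This group has relative root groups $U_\alpha$, $\alpha\in\Phi_J$, and $Z$ is the group of $K$-points of the centralizer of a maximal split torus $S$ [Rémy-02; chapter 12], [Rousseau-17; § 2].

Second, every connected reductive group over $K$ has a Bruhat-Tits building [Mühlherr-Struyve-Van Maldeghem-14], [Struyve-14]. So for $|J|\le2$, the root datum of $L_J$ has a valuation $\varphi^J$ compatible with $\omega$. This means that $z\in Z$ shifts $\varphi^J_\alpha$ by $\omega(\alpha(z))$, defined through a rational character of the centralizer that extends a multiple of $\alpha$.

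*The valuation.* For $u,v\in U_\alpha\setminus\{1\}$ we have
$$\varphi^J_\alpha(u)-\varphi^J_\alpha(v)=\tfrac12\,\omega\big(\alpha(m(u)m(v)^{-1})\big).\tag{6}$$
Choose $a_i\in U_{\alpha_i}\setminus\{1\}$, and normalize each $\varphi^J$ by $\varphi^J_{\alpha_i}(a_i)=0$ for $i\in J$. By (6), $\varphi^J_{\alpha_i}$ is then independent of $J$.

Take $V=\mathbb R^I$ with coordinates $\alpha_i$. Let $z\in Z$ act by the translation with coordinates $-\omega(\alpha_i(z))$, and let $m_i=m(a_i)$ act by $r_i$.

The group $N$ is generated by $Z$ and the $m_i$. Its defining relations are those of $Z$, the braid relations [Tits-Weiss-02; 6.9], and the relations giving $m_i^2$ and $m_izm_i^{-1}$ as elements of $Z$. The braid relations hold in $W^v$. The last two kinds can be checked one coordinate $\alpha_j$ at a time, and they hold in the apartment of $L_{\{i,j\}}$. This defines $\nu$.

The same check shows that $\nu(m(u))$ is a reflection for $u\in U_{\alpha_i}\setminus\{1\}$, hence for all root elements $u\neq1$. Define $\varphi$ by (V2). It restricts to $\varphi^J$ on each $L_J$ with $|J|\le2$, so (V1) and (V3) hold.

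*The scalars.* The torus $S$ acts on the root subgroup of $\alpha$ through the character $\alpha$. This defines an action of $K^*$ on $U_\alpha$, compatible with $N_J$. We have $m(t\cdot u)=\alpha^\vee(t)m(u)$, so (6) gives (L1).

The element $((s\cdot u)(t\cdot u))^{-1}((s+t)\cdot u)$ of $U_{2\alpha}$ is a homogeneous polynomial of degree two in $(s,t)$. It vanishes when $st=0$, which gives (L2). The same argument applies to $[s\cdot u,t\cdot v]$ for $u,v\in U_\alpha$.

For non-proportional $\alpha$ and $\beta$, write $[u,v]$ as a product with one factor on each ray, as in (V3). Conjugate by an element of $S(\overline K)$ on which $\alpha$ and $\beta$ take the values $s$ and $t$. This gives (L3).

Theorem 3.2 now applies to the subgroup generated by the $U_\alpha$. By 2.10, the action extends to $\mathfrak G(K)$. ∎

## § 5. Valued root data without a masure

**Theorem 5.1.** *Let $I=\{1,2\}$ and $a_{12}a_{21}\ge4$. There is a valued root datum of this type, satisfying (V3) for all prenilpotent pairs, such that for every $x\in\mathbb A$ the groups $U_{\alpha,x}$ generate $G$.*

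In particular $P_x\supset N$. So this datum has no masure. Nor does it have a family of parahoric subgroups meeting $N$ in the groups $N_x$, as a good family must. This answers Charignon's question in the negative.

**5.2. The construction.** Let $\omega$ be the $p$-adic valuation of $\mathbb Q$, and let $\{i,j\}=\{1,2\}$. Put $Z=h_1(\mathbb Q^*)\times h_2(\mathbb Q^*)$. Define characters $\chi_1,\chi_2:Z\to\mathbb Q^*$ by
$$\chi_i(h_i(t))=t^2,\qquad\chi_i(h_j(t))=\operatorname{sign}(t)\,t^{a_{ji}}.$$

Let $L_i=SL_2(\mathbb Q)\rtimes h_j(\mathbb Q^*)$, where $h_j(t)$ acts as conjugation by $\operatorname{diag}(\chi_i(h_j(t)),1)$. Identify $h_i(t)$ with $\operatorname{diag}(t,t^{-1})$. Write $e_{\pm i}(c)$ for the elementary matrices and $U_{\pm\alpha_i}$ for the groups they form.

Put $m_i=m(e_i(1))$, $N_i=Z\cup m_iZ$ and $N=N_1*_ZN_2$. Then $N/Z$ is the infinite dihedral group $W^v$.

The map $(w,i)\mapsto w\alpha_i$ is a bijection from $W^v\times I$ onto $\Phi$. So the $N$-module induced from the $Z$-module $U_{\alpha_1}\oplus U_{\alpha_2}$ decomposes as $\bigoplus_{\alpha\in\Phi}M_\alpha$.

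The positive roots split into the two sets $\Psi_i=\{\alpha_i,r_i\alpha_j,r_ir_j\alpha_i,\dots\}$. Put $A_i=\bigoplus_{\alpha\in\Psi_i}M_\alpha$, so that $A_i=U_{\alpha_i}\oplus m_iA_j$. Define
$$B=Z\ltimes(A_1*A_2),\qquad G_i=L_i*_{ZU_{-\alpha_i}}\big(ZU_{-\alpha_i}\ltimes A_j\big),$$
where $U_{-\alpha_i}$ acts trivially on $A_j$.

The kernel of $G_i\to L_i$ is the free product of the conjugates of $A_j$ by $m_i$ and by the elements of $U_{\alpha_i}$. The group $U_{\alpha_i}$ centralizes $m_iA_jm_i^{-1}$. Hence the preimage of $ZU_{\alpha_i}$ in $G_i$ is
$$Z\ltimes\big((U_{\alpha_i}\times m_iA_jm_i^{-1})*A_j\big)=B.$$

Put $G=G_1*_BG_2$. For $n\in N$ with image $w$, put $U_{w\alpha_i}=nU_{\alpha_i}n^{-1}$. By induction on the length of $w$, we have $U_\alpha=M_\alpha\subset B$ for $\alpha>0$.

Every prenilpotent pair is conjugate to a pair in $\Psi_1$ or in $\Psi_2$, so its two root groups commute. The elements $m(u)$ are provided by the $L_i$, and $U_{-\alpha_i}\not\subset B$. Thus Tits' axioms for an RGD system hold. They imply that $ZU^+\cap U^-=1$ [Abramenko-Brown-08; 8.6-8.8]. So we have a root datum, and $N$ embeds in $G$.

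Let $h_i(t)$ act on $\mathbb A$ by the translation $-\omega(t)\alpha_i^\vee$, and let $m_i$ act by $r_i$. The sign has valuation $0$, so $\omega(\chi_i(z))=-\alpha_i(\nu(z))$ for $z\in Z$. The relations $m_i^2=h_i(-1)$ and $m_izm_i^{-1}=zh_i(\chi_i(z))^{-1}$ are therefore respected, and $\nu$ is well defined.

Since $m(e_i(c))=h_i(c)m_i$, condition (V2) holds with $\varphi_{\alpha_i}(e_i(c))=\omega(c)$. It defines the other $\varphi_\alpha$ by conjugation. Condition (V1) is clear, and (V3) is trivial for every prenilpotent pair.

**5.3. Proof of 5.1.** Let $P$ be generated by the $U_{\alpha,x}$. Take $c\in\mathbb Q^*$ such that $u=e_1(c)$ satisfies $x\notin D(u)$. Then $u=u'm(u)u''$ with $u',u''\in P$.

The element $u''$ commutes with $U_{\alpha_2}$, and $u$ commutes with $U_{-\alpha_2}$. So for $\omega(b)$ large enough, both
$$u\,e_2(b)\,u^{-1}=u'\big(m(u)e_2(b)m(u)^{-1}\big)u'^{-1}\quad\text{and}\quad u\,e_{-2}(b)\,u^{-1}=e_{-2}(b)$$
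lie in $P$.

Put $b=p^n$ and $d=1-b^2$. In $SL_2(\mathbb Q)$ we have
$$h_2(d)=e_{-2}(b/d)\,e_2(b)\,e_{-2}(-b)\,e_2(-b/d).$$
For large $n$, both $h_2(d)$ and $uh_2(d)u^{-1}$ therefore lie in $P$. Since $d<0$, we have $\chi_1(h_2(d))=-d^{a_{21}}$. Hence
$$u\,h_2(d)\,u^{-1}h_2(d)^{-1}=e_1\big(c(1+d^{a_{21}})\big)\in P .$$
As $n\to\infty$, $d$ tends to $1$ in the $p$-adic topology. So for large $n$ this element has valuation $\omega(2c)$.

Letting $c$ vary, we see that $P$ contains elements $v\in U_{\alpha_1}$ of arbitrarily negative valuation. For these, $v'$ and $v''$ lie in $P$, hence so does $m(v)$. Two of the $m(v)$ give an element $z\in Z\cap P$ acting by a non-zero multiple of $\alpha_1^\vee$.

Neither $\alpha_1$ nor $\alpha_2$ vanishes on $\alpha_1^\vee$. So the conjugates of $U_{\pm\alpha_i,x}$ by the powers of $z$ exhaust $U_{\pm\alpha_i}$. Therefore $P=G$. ∎

**Remarks 5.4.** 1) In this example the root groups are $\mathbb Q$-vector spaces on which $N$ acts linearly, and the identities of 3.1 hold for all roots and all prenilpotent pairs. So scalars alone do not give a masure. The obstruction is that $h_2(d)$ acts on $U_{\alpha_1}$ discontinuously at $d=1$. The axioms of a valuation do not forbid this when $r_1r_2$ has infinite order.

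2) We do not know whether every valued root datum of 2-spherical type has a masure. The scalars were used only to construct the groups $\widetilde U_{\alpha,x}$ of 3.3 and to prove their properties. Wildly ramified almost split groups whose relative type is not 2-spherical are also not covered here. Finally, we have not treated the other step of the programme of [Rousseau-11; 4.12], which is to attach a valued root datum to an abstract masure.

## References

Peter ABRAMENKO and Kenneth S. BROWN
[08] *Buildings: theory and applications*, Graduate Texts in Math. **248** (Springer, 2008).

Peter ABRAMENKO and Bernhard MÜHLHERR
[97] Présentations de certaines BN-paires jumelées comme sommes amalgamées, *C. R. Acad. Sci. Paris* **325** (1997), 701-706.

Nicole BARDY-PANSE, Auguste HÉBERT and Guy ROUSSEAU
[25] Twin masures associated with Kac-Moody groups over Laurent polynomial rings, arXiv:2210.07603.

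François BRUHAT and Jacques TITS
[72] Groupes réductifs sur un corps local I, *Publ. Math. I.H.É.S.* **41** (1972), 5-251.

Cyril CHARIGNON
[10] Structures immobilières pour un groupe de Kac-Moody sur un corps local, arXiv:0912.0442.

Stéphane GAUSSENT and Guy ROUSSEAU
[08] Kac-Moody groups, hovels and Littelmann paths, *Ann. Inst. Fourier* **58** (2008), 2605-2657.

Auguste HÉBERT
[20] A new axiomatics for masures, *Canad. J. Math.* **72** (2020), arXiv:1710.09272.
[22] A new axiomatics for masures II, *Adv. Geom.* **22** (2022), arXiv:2101.05485.
[26] Masures associated with split Kac-Moody groups over valued fields, arXiv:2604.15943.

Serge LANG
[02] *Algebra*, revised third edition, Graduate Texts in Math. **211** (Springer, 2002).

Bernhard MÜHLHERR, Koen STRUYVE and Hendrik VAN MALDEGHEM
[14] Descent of affine buildings I. Large minimal angles, *Trans. Amer. Math. Soc.* **366** (2014), arXiv:1201.4245.

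Bertrand RÉMY
[02] *Groupes de Kac-Moody déployés et presque déployés*, Astérisque **277** (2002).

Bertrand RÉMY, Amaury THUILLIER and Annette WERNER
[10] Bruhat-Tits theory from Berkovich's point of view I, *Ann. Sci. École Norm. Sup.* **43** (2010), arXiv:0903.1245.

Guy ROUSSEAU
[11] Masures affines, *Pure Appl. Math. Q.* **7** (2011), 859-921. Numbering as in arXiv:0810.4241 (October 2008).
[16] Groupes de Kac-Moody déployés sur un corps local II. Masures ordonnées, *Bull. Soc. Math. France* **144** (2016), 613-692.
[17] Almost split Kac-Moody groups over ultrametric fields, *Groups Geom. Dyn.* **11** (2017), 891-975. Numbering as in arXiv:1202.6232.

Koen STRUYVE
[14] Descent of affine buildings II. Minimal angle π/3 and exceptional quadrangles, *Trans. Amer. Math. Soc.* **366** (2014), arXiv:1201.4248.

Jacques TITS
[89] Immeubles jumelés, résumé de cours, *Annuaire du Collège de France* (1989), 81-96.

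Jacques TITS and Richard M. WEISS
[02] *Moufang polygons*, Springer Monographs in Math. (2002).
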